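\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Matching on an estimated score can be overturned\\ by a bounded number of deletions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictive mean matching and propensity score matching choose donors by a score fitted to the same sample. We show that the resulting estimates are unstable on the scale of their standard errors, even with bounded data and a correct model. With $p\ge2$ continuous covariates and a fixed number of matches, the largest change produced in either direction by deleting $k$ of the $n$ observations and refitting is asymptotic to $\sigma\{2(p-1)n^{-1}\log k\}^{1/2}$. Here $\sigma$ is explicit, $k\to\infty$ and $k=o(n^{1/2}/\log n)$. Hence the number of deletions needed to move the estimate by any given number of standard errors stays bounded as $n$ grows. A lower bound of the same order holds for greedy, optimal and caliper matching without replacement on the propensity score. We deduce that the jackknife variance estimator of predictive mean matching does not even tend to zero. Averaging the matches over a neighborhood of the fitted coefficients removes the instability and makes the ordinary jackknife consistent.
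\end{abstract}

\section*{1. Introduction}

Predictive mean matching (Rubin, 1986; Little, 1988) fills in a missing item with the value reported by a respondent whose fitted mean is closest. Propensity score matching (Rosenbaum and Rubin, 1983) estimates treatment effects in the same way from a fitted probability of treatment. Both methods reduce the covariates to one estimated score and then match on it. The central theoretical question is what the estimation of the score does to the result.

For a known matching variable, Abadie and Imbens (2006) derived the large sample distribution, and Abadie and Imbens (2008) showed that the bootstrap can miss the variance by a constant factor. Abadie and Imbens (2016) treated the estimated propensity score by the method of Andreou and Werker (2012). Yang and Kim (2017), whose paper is our starting point, took this approach to predictive mean matching in surveys and proposed a replication variance estimator. The method of Andreou and Werker requires the fitted coefficients to be rounded to a grid with spacing of order $n^{-1/2}$. The rounding remains in later work, including He and Han (2024) and Galvao, Hounyo and Lu (2026). In this theory, estimating the score only adjusts the asymptotic variance.

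A separate literature asks whether a finding survives the removal of a few observations (Broderick, Giordano and Meager, 2020; Moitra and Rohatgi, 2022; Azar, Feldman and Nadler, 2025). Its results concern least squares and other smooth estimators. With bounded influence, such an estimator moves by one standard error only after order $n^{1/2}$ deletions. For matching there are warnings of a different kind. King and Nielsen (2019) argued that propensity score matching can resemble random pruning, Morucci and Rudin (2020) showed that equally good matchings can disagree, and Liao and Zigler (2020) found large variation between matchings based on different posterior draws of the score. We know of no theorem on the effect of deleting observations when the model and the matching algorithm are held fixed.

We determine this effect. The number of deletions needed to move the estimate up or down by any given number of standard errors is $O_p(1)$. We obtain the sharp law for the largest effect of $k$ deletions, and show that it is already attained by deletions from any $k$ units named in advance. The reason is that neighboring scores are of order $1/n$ apart, while one observation moves the fitted coefficients by order $1/n$. A few deletions therefore rearrange the matches throughout the sample and draw part of the estimation error afresh. The main difficulty in the proof is that this rough error must be studied near coefficients computed from the same data. We handle it with a coupling that replaces a small multiple of $n^{1/2}$ observations.

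The instability also governs replication. The jackknife variance estimator, including the version of Yang and Kim (2017), does not converge to zero. We give a fractional version of the matching estimator that is stable and asymptotically normal, and for which the jackknife needs no modification.

Section 2 gives the set-up. Section 3 states the sharp law and the lower bound for general matching algorithms. Section 4 treats replication variance estimation, and Section 5 discusses the scope of the results. The proofs are in the Appendix.

\section*{2. Basic Set-up}

Let $W_i=(x_i,\delta_i,y_i,\omega_i)$, $i=1,\ldots,n$, be independent with a common law $P$. Here $x_i\in\mathbb{R}^p$ is a covariate vector, $y_i$ is an outcome, and $\omega_i>0$ is a normalized sampling weight. This covers simple random sampling from a superpopulation, where $\omega_i=1$, and independent draws with unequal probabilities. Units with $\delta_i=1$ are \emph{donors}, and units with $\delta_i=0$ are \emph{recipients}. They are the respondents and nonrespondents in a survey, or the controls and treated units in an observational study.

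\begin{assumption}\label{a:data}
(i) The variables $x$, $y$ and $\omega$ are bounded; (ii) $\epsilon_0\le\pr(\delta=1\mid x)\le1-\epsilon_0$ for some $\epsilon_0>0$; (iii) for some $q$ with $2\le q\le p$, the first $q$ components of $x$ have a uniformly bounded conditional density given the others.
\end{assumption}

Thus at least two covariates are continuous, and the rest are arbitrary. The score $\alpha+\beta^\T x$ is fitted by maximizing $\sum_i\rho(W_i;\theta)$ over $\theta=(\alpha,\beta)$. Predictive mean matching uses $\rho=-\omega\delta(y-\alpha-\beta^\T x)^2$. Propensity score matching uses a logistic or probit log likelihood for $\delta$. Dots denote derivatives in the parameter.

\begin{assumption}\label{a:fit}
The criterion $\rho$ is concave in $\theta$. There is a $\theta^*$ with $\beta_1^*\neq0$ such that $E\dot\rho(W;\theta^*)=0$, the matrices $\mathcal I=-E\ddot\rho(W;\theta^*)$ and $\var\{\dot\rho(W;\theta^*)\}$ are nonsingular, and the first three derivatives of $\rho$ are uniformly bounded near $\theta^*$.
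\end{assumption}

The model need not be correct. Write $x=(x_1,z)$, $d=p-1$ and $\gamma=(\beta_2,\ldots,\beta_p)/\beta_1$. Matching on the score is the same as matching on
\[
u(\gamma)=x_1+\gamma^\T z .
\]
Let $\gamma^*$ and $\hat\gamma$ correspond to $\theta^*$ and to the maximizer $\hat\theta$, with $\hat\gamma=0$ if it is not well defined. The influence function of $\hat\gamma$ is $\phi(W)=\dot\gamma(\theta^*)\mathcal I^{-1}\dot\rho(W;\theta^*)$. It is bounded and has mean zero and a nonsingular covariance matrix $\Lambda$.

Fix the number of matches $M\ge1$. Let $J_j(\gamma)$ be the set of the $M$ donors nearest to recipient $j$ in $u(\gamma)$, or the set of all donors if there are fewer than $M$. Ties are broken by adding an infinitesimal multiple of $x_1$ to $u(\gamma)$. Put
\begin{equation}\label{e:T}
T(\gamma)=\sum_{j=1}^n\omega_j\Big\{\delta_jy_j+\frac{1-\delta_j}{M}\sum_{i\in J_j(\gamma)}y_i\Big\}
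=\sum_{i=1}^n\delta_i\{\omega_i+K_i(\gamma)\}y_i ,
\end{equation}
where $MK_i(\gamma)$ is the total weight of the recipients that use donor $i$. The matching estimator is $\hat\mu=T(\hat\gamma)/n$. With $M=1$ and least squares, it is the estimator of Yang and Kim (2017) for a linear mean function.

Deleting a set $S\subset\{1,\ldots,n\}$ means repeating the analysis without it.
\begin{description}
\item[Step 1.] Fit the score to the units outside $S$, which gives $\hat\gamma_S$.
\item[Step 2.] Compute (\ref{e:T}) from these units, call it $T_S(\gamma)$, and put $\hat\mu_S=T_S(\hat\gamma_S)/(n-|S|)$.
\end{description}

\section*{3. Main Result}

\subsection*{3.1 Nearest neighbor matching}

Let $g_\gamma(v)=E\{y\mid u(\gamma)=v,\delta=1\}$. The quantity estimated by $T(\gamma)/n$ is
\[
\mu(\gamma)=E\big[\omega\delta y+\omega(1-\delta)g_\gamma\{u(\gamma)\}\big].
\]

\begin{assumption}\label{a:mean}
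(i) The functions $g_\gamma$ have versions whose total variation is bounded uniformly for $\gamma$ near $\gamma^*$; (ii) $\mu(\gamma)$ is differentiable at $\gamma^*$, with gradient $\dot\mu$.
\end{assumption}

Part (i) takes the place of the Lipschitz conditions that are usual in this literature. Write $\mu^*=\mu(\gamma^*)$. It equals the population mean $E(\omega y)$ when, for example, $E(y\mid x,\delta,\omega)=\alpha^*+\beta^{*\T}x$.

With $u=u(\gamma^*)$ and $g=g_{\gamma^*}$, define $r_l(u)=E\{\omega^l(1-\delta)\mid u\}/\pr(\delta=1\mid u)$ for $l=1,2$, and
\[
\ell(W)=\omega\delta y+\omega(1-\delta)g(u)+\delta r_1(u)\{y-g(u)\}.
\]
Then $E\ell(W)=\mu^*$. We define the \emph{matching noise} $G_n$ by the decomposition
\begin{equation}\label{e:G}
n^{-1/2}\{T(\gamma)-ET(\gamma)\}=n^{-1/2}\sum_{i=1}^n\{\ell(W_i)-\mu^*\}+G_n(\gamma).
\end{equation}
Near $\gamma^*$, its variance tends to
\[
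\sigma^2=\frac1M E\Big[\delta\{y-g(u)\}^2\Big\{r_2(u)+\frac{r_1(u)^2}{2}\Big\}\Big].
\]
For equal weights, this is the familiar term in the variance of a matching estimator that is proportional to $1/M$. It is positive unless $y$ is a function of $u$ among donors.

For either choice of sign, define
\[
\Delta^{\pm}_n(k)=\max_{|S|\le k}\pm n^{1/2}(\hat\mu_S-\hat\mu),\qquad
\underline\Delta^{\pm}_n(k)=\max_{S\subset\{1,\ldots,k\}}\pm n^{1/2}(\hat\mu_S-\hat\mu).
\]
The second maximum allows deletions only from $k$ units chosen before the data are seen.

\begin{theorem}\label{t:main}
Under Assumptions \ref{a:data}--\ref{a:mean}, let $k\to\infty$ with $k=o(n^{1/2}/\log n)$. Then, for either sign,
\[
\sigma(q-1)^{1/2}-o_p(1)\le\frac{\underline\Delta^{\pm}_n(k)}{(2\log k)^{1/2}}
\le\frac{\Delta^{\pm}_n(k)}{(2\log k)^{1/2}}\le\sigma(p-1)^{1/2}+o_p(1).
\]
In particular, if $x$ has a bounded density, both ratios converge in probability to $\sigma(p-1)^{1/2}$.
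\end{theorem}

The sample size does not appear in the normalization, and $k$ may grow arbitrarily slowly. This has the following consequence.

\begin{corollary}\label{c:main}
Under Assumptions \ref{a:data}--\ref{a:mean}, suppose that $\sigma>0$. For every $a>0$,
\[
\lim_{k\to\infty}\liminf_{n\to\infty}\pr\{\underline\Delta^+_n(k)>a\text{ and }\underline\Delta^-_n(k)>a\}=1 .
\]
\end{corollary}

Suppose that $\hat\mu$ is within $O_p(n^{-1/2})$ of a hypothesized value, and that $n^{1/2}$ times the reported standard error converges in probability to a constant. Then $O_p(1)$ deletions make the estimate significantly larger than that value, and $O_p(1)$ other deletions make it significantly smaller. Additional continuous covariates make this easier. When $q=p$, Theorem \ref{t:main} shows that a shift of $a\sigma n^{-1/2}$ takes $\exp[\{1+o_p(1)\}a^2/\{2(p-1)\}]$ deletions as $a$ grows slowly. The same statements hold for the estimator $\{\sum_i\omega_iy_i-T(\hat\gamma)\}/\sum_i\omega_i(1-\delta_i)$ of the effect on the treated, with $\sigma$ divided by $E\{\omega(1-\delta)\}$.

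The effect is due entirely to refitting. If $\gamma$ is known, Lemma \ref{l:basic} shows that $\Delta_n^\pm(k)=o_p(1)$ throughout the range of Theorem \ref{t:main}. The same is true if $\hat\gamma$ is rounded to a grid with spacing of order $n^{-1/2}$, because with probability tending to one no deletion in this range changes the rounded value. Rounding therefore suppresses a first-order property of the estimator used in practice.

\subsection*{3.2 Other matching algorithms}

Propensity scores are often matched without replacement, by greedy or optimal algorithms and with calipers. We show that the instability does not depend on these choices. In this subsection, $y$ is observed for all units, $\omega=1$, and $\rho$ does not involve $y$. Let
\[
\hat\tau_n=n^{-1}\sum_{i=1}^nw_{ni}y_i
\]
be an estimator based on the first $n$ units. Its weights are arbitrary functions of $(x_i,\delta_i)_{i\le n}$ and of random numbers independent of the data.

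\begin{assumption}\label{a:alg}
There are positive constants $a$, $c_0$ and $C_0$ such that, with probability tending to one: (i) $\sum_iw_{ni}^4\le C_0n$; (ii) at least $c_0n$ donors have $w_{ni}=0$; (iii) $|w_{ni}|\ge c_0$ for every donor $i$ that has, in terms of $u(\hat\gamma)$, a recipient within distance $a/n$ and no other donor within distance $4a/n$.
\end{assumption}

Part (iii) asks only that a donor be used when it is clearly the best match for some recipient. Consider the mean difference after matching up to $M$ controls to each treated unit without replacement, with no caliper or a caliper of order at least $1/n$. A greedy algorithm satisfies (iii) in any order of processing, since the donor is taken no later than the turn of that recipient. An algorithm that minimizes total distance among matchings of maximal size also satisfies (iii), since otherwise a pair could be added or shortened. These arguments apply on the probability scale as well. Part (ii) holds if $\pr(\delta=1)>M\pr(\delta=0)$. Part (i) holds because a positive fraction of the units meet the condition in (iii), as Section A6 shows, so that the weights are bounded.

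\begin{theorem}\label{t:alg}
Under Assumptions \ref{a:data}, \ref{a:fit} and \ref{a:alg}, suppose that $\var(y\mid x,\delta=1)$ is bounded away from zero. There is a constant $c>0$ such that, whenever $k\to\infty$ and $k<n$,
\[
\pr\Big\{\max_{n-k\le m\le n}n^{1/2}|\hat\tau_m-\hat\tau_n|\ge c(\log k)^{1/2}\Big\}\to1 .
\]
If also $\hat\tau_n=\tau+O_p(n^{-1/2})$ for a constant $\tau$, then $|\hat\tau_m-\hat\tau_n|$ may be replaced by $\pm(\hat\tau_m-\hat\tau_n)$, with either sign.
\end{theorem}

No search over subsets is needed here. It is enough to choose where to stop among the last few observations.

\section*{4. Replication Variance Estimation}

The delete-one jackknife variance estimator is
\begin{equation}\label{e:jack}
\hat V(\hat\mu)=\frac{n-1}{n}\sum_{i=1}^n(\hat\mu_{\{i\}}-\hat\mu)^2 .
\end{equation}
For predictive mean matching, Yang and Kim (2017, Section 4) replace $\hat\mu_{\{i\}}$ by
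\begin{equation}\label{e:yk}
\frac1{n-1}\sum_{j\ne i}\Big[\omega_jm_j^{(i)}+\delta_j\{\omega_j+K_j(\hat\gamma_{\{i\}})\}(y_j-m_j^{(i)})\Big],
\end{equation}
where $m_j^{(i)}$ is the value of $\alpha+\beta^\T x_j$ fitted without unit $i$.

\begin{theorem}\label{t:jack}
Under Assumptions \ref{a:data}--\ref{a:mean}, suppose that $\sigma>0$. Then $\hat V(\hat\mu)$ does not converge to zero in probability. The same is true with the replicates (\ref{e:yk}).
\end{theorem}

A consistent variance estimator would be of order $1/n$. For an example, let $x$ be uniform on $[0,1]^2$, let $\omega=1$, and let $y=x_1+e$, where $e$ is bounded and nondegenerate with mean zero. Let $x$, $e$ and $\delta$ be independent, with $\pr(\delta=1)=1/2$. Then $g_\gamma$ is monotone, $\mu(\gamma)$ is constant, and $\sigma^2=3\var(e)/4$ for $M=1$. Thus the consistency stated in Theorem 4 of Yang and Kim (2017) fails for the jackknife in this correctly specified model. This conclusion concerns their replicates as defined there, with $K_j$ recomputed at each replicate coefficient. It does not apply to an implementation that holds $K_j$ fixed.

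The cause of the instability suggests a remedy. Since the matching noise decorrelates over distances of order $1/n$, it can be averaged out without introducing first-order bias. Let $\chi$ be a symmetric, compactly supported and twice continuously differentiable probability density on $\mathbb{R}^d$. Define
\[
\tilde\mu=\frac1n\int T(\hat\gamma+n^{-1/2}v)\chi(v)\,dv .
\]
This is a fractional hot deck in the sense of Kim and Fuller (2004): each recipient receives observed values with nonnegative weights that sum to one. The idea of averaging is related to bagging (B\"uhlmann and Yu, 2002) and to the posterior averaging of Liao and Zigler (2020). Define $\tilde\mu_S$ by using $T_S$, $\hat\gamma_S$ and the divisor $n-|S|$, with the same factor $n^{-1/2}$.

\begin{theorem}\label{t:avg}
Under Assumptions \ref{a:data}--\ref{a:mean}, let $\psi=\ell-\mu^*+\dot\mu^\T\phi$ and $V=E\psi(W)^2$. Then:
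\begin{enumerate}
\item[(i)] $n^{1/2}(\tilde\mu-\mu^*)=n^{-1/2}\sum_i\psi(W_i)+o_p(1)\to\mathcal N(0,V)$ in distribution;
\item[(ii)] $\max_{|S|\le k}n^{1/2}|\tilde\mu_S-\tilde\mu|\to0$ in probability whenever $k=o(n^{1/2}/\log n)$;
\item[(iii)] $n\hat V(\tilde\mu)\to V$ in probability, where $\hat V$ is the jackknife (\ref{e:jack}).
\end{enumerate}
\end{theorem}

\section*{5. Discussion}

Our results do not say that a matching analysis fixed in every detail beforehand has the wrong error rate. They say that its conclusion depends on decisions about a handful of ordinary records, such as exclusions or the closing date of a sample, and that this dependence does not fade in large samples. For the range of $k$ in Theorem \ref{t:main}, the upper bound also limits the damage. A finding whose $t$ statistic is much larger than $(\log k)^{1/2}$ survives all deletions of $k$ units.

The theory is asymptotic, with independent bounded observations and fixed $p$ and $M$. We have not studied its accuracy in finite samples, or the error from computing $\tilde\mu$ by numerical integration. When some covariates are discrete, Theorem \ref{t:main} gives the exact order but not the constant. Finding that constant and allowing cluster sampling are natural next problems.

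\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $\bW=(W_1,\ldots,W_n)$, $\phi_i=\phi(W_i)$ and $t_S=-\sum_{i\in S}\phi_i$. For $t\in\mathbb{R}^d$, $|t|_{\rm c}$ is the norm of the first $q-1$ coordinates, which belong to the continuous covariates. Standard concentration inequalities and the Gaussian inequalities of Dudley, Sudakov and Sudakov--Fernique can be found in Boucheron, Lugosi and Massart (2013). We also use the following bound of Esseen (1968). If $V_1,\ldots,V_m$ are independent and identically distributed in $\mathbb{R}^d$, with $|V_i|\le C$ and $\var(V_i)\ge cI$, then
\begin{equation}\label{e:esseen}
\sup_s\pr(|V_1+\cdots+V_m-s|\le1)\le C'm^{-d/2},
\end{equation}
where $C'$ depends only on $c$, $C$ and $d$.

\section*{A1 Preliminary bounds}

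Let $\kappa_i(\gamma)$ be the number of recipients that use unit $i$, so that $\sum_i\kappa_i(\gamma)\le Mn$. Let $R_n-1$ be the length of the longest run of consecutive recipients in the ordering by $u(\gamma)$, maximized over $\gamma\in\mathbb{R}^d$.

\begin{lemma}\label{l:basic}
Under Assumptions \ref{a:data} and \ref{a:fit}, the following hold.
\begin{enumerate}
\item[(i)] As $\gamma$ varies, at most $Cn^{3d}$ orderings and matchings occur. For every $s\ge1$, $ER_n^s=O(\log^sn)$.
\item[(ii)] For all $\gamma$ and $S$,
$|T_S(\gamma)-T(\gamma)|\le C\sum_{i\in S}\{1+\kappa_i(\gamma)\}\le C|S|R_n$.
\item[(iii)] If $h$ has supremum norm and total variation at most one, then for all $\gamma$,
\[
\sum_j(1-\delta_j)\Big|M^{-1}\sum_{i\in J_j(\gamma)}h\{u_i(\gamma)\}-h\{u_j(\gamma)\}\Big|\le CR_n .
\]
\item[(iv)] $n^{1/2}(\hat\gamma-\gamma^*)=n^{-1/2}\sum_i\phi_i+o_p(1)$. There is a statistic $\xi_n=O_p(1)$ such that $|n(\hat\gamma_S-\hat\gamma)-t_S|\le\xi_nn^{-1/2}|S|$ whenever $|S|\le n^{1/2}$.
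\end{enumerate}
\end{lemma}

\begin{proof}
The ordering and the matching are determined by the signs of the $O(n^3)$ affine functions $u_i-u_j$ and $u_i+u_j-2u_l$ of $\gamma$. These have at most $Cn^{3d}$ sign patterns. Conditioning on the covariates gives $\pr(R_n>t+1)\le Cn^{3d+1}(1-\epsilon_0)^t$, which proves (i).

A deletion affects only the deleted units and the recipients that lose a donor. The recipients of a donor lie in the $M$ runs on each side of it, so $\kappa_i\le2MR_n$. This proves (ii). For (iii), write each difference as a sum of increments of $h$ between consecutive ordered scores. Each increment is used at most $CR_n$ times. If there are fewer than $M$ donors, there are at most $MR_n$ recipients and the bound is immediate.

The first part of (iv) is the usual expansion of a concave M-estimator. With probability tending to one, all the reduced criteria with $|S|\le n^{1/2}$ have Hessian at most $-cnI$ on a fixed ball around $\theta^*$. Their gradients at $\hat\theta$ are $-\sum_{i\in S}\dot\rho(W_i;\hat\theta)=O(|S|)$. By concavity, each has a unique maximizer, and $|\hat\theta_S-\hat\theta|\le C|S|/n$. Between these two points the Hessian is $-n\{\mathcal I+O_p(n^{-1/2})\}$, uniformly in $S$. Also $\dot\rho(W_i;\hat\theta)=\dot\rho(W_i;\theta^*)+O_p(n^{-1/2})$, uniformly in $i$. Integrating the Hessian from $\hat\theta$ to $\hat\theta_S$ and applying the smooth map $\theta\mapsto\gamma$ completes the proof.
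\end{proof}

Let $\bW'$ be an independent copy of $\bW$. Obtain $\bW^{(i)}$ from $\bW$ by replacing $W_i$ with $W_i'$, and $\bW^{[i]}$ by replacing the first $i$ members. Put $\nabla_iF=F(\bW)-F(\bW^{(i)})$ and $\tilde\nabla_iF=F(\bW^{[i-1]})-F(\bW^{[i]})$. For bounded functions of independent variables,
\begin{equation}\label{e:cov}
\cov(F_1,F_2)=\frac12\sum_{i=1}^nE(\nabla_iF_1\,\tilde\nabla_iF_2).
\end{equation}
Indeed, telescoping gives $\cov(F_1,F_2)=\sum_iE\{F_1(\bW)\tilde\nabla_iF_2\}$, and exchanging $W_i$ with $W_i'$ turns the $i$th term into $-E\{F_1(\bW^{(i)})\tilde\nabla_iF_2\}$.

\section*{A2 Covariance of the matching noise}

Let $\gamma_n$ and $\gamma_n'$ be deterministic sequences tending to $\gamma^*$. We start with two local facts that need only Assumption \ref{a:data}.

\emph{Poisson limit.} For a bounded function $b$ of $W$, the measure $E[b(W)1\{u(\gamma)\in\cdot\}]$ has the Lebesgue density
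\[
f^b_\gamma(v)=E\{\bar b(v-\gamma^\T z,z)f(v-\gamma^\T z\mid z)\},
\]
where $\bar b(x)=E(b\mid x)$ and $f(\cdot\mid z)$ is the conditional density of $x_1$. These densities are uniformly bounded. They are continuous in $\gamma$ as elements of $L^1$, because translation is continuous in $L^1$. Consequently, for every $A$,
\[
\int\!\!\int_{|t|\le A}|f^b_{\gamma_n}(v+t/n)-f^b_{\gamma^*}(v)|\,dt\,dv\to0 .
\]
In proving limits we may pass to a subsequence. We may thus assume that the inner integral tends to zero for almost every $v$, all $A$, and all $b$ in a countable dense set of continuous functions of $(\delta,y,\omega)$. Let $f=f^1_{\gamma^*}$. For almost every $v$ with $f(v)>0$, the points $n\{u_j(\gamma_n)-v\}$, marked by $(\delta_j,y_j,\omega_j)$, then converge in law to a Poisson process of rate $f(v)$. Its marks are independent and have their conditional law given $u(\gamma^*)=v$. We also note that $h\{u(\gamma_n)\}\to h\{u(\gamma^*)\}$ in probability for every bounded measurable $h$. This follows from the density bound by approximating $h$ with continuous functions.

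\emph{Decoupling.} Suppose that $n|\gamma_n-\gamma_n'|_{\rm c}\to\infty$. Let $\X$ and $\X'$ be samples of size $n-1$ from $P$ that share some specified members and are otherwise independent. For fixed $A$, the slabs
\[
\{|u(\gamma_n)-v|\le A/n\},\qquad\{|u(\gamma_n')-v'|\le A/n\}
\]
have probabilities $O(1/n)$. On their intersection, $(\gamma_n-\gamma_n')^\T z$ is confined to an interval of length $4A/n$. By Assumption \ref{a:data}, the intersection has probability $O(n^{-2}/|\gamma_n-\gamma_n'|_{\rm c})=o(1/n)$. The contributions of one shared member to the two slabs are therefore within $o(1/n)$ of independent in total variation. Summing over members, the part of $\X$ in the first slab and the part of $\X'$ in the second are within $o(1)$ of independent, uniformly in $v$ and $v'$.

For a point $w$, let $D_\gamma(w,\X)$ be the increase in $T(\gamma)$ when $w$ is added to $\X$, minus $\ell(w)$. It is bounded by a constant times one plus the number of recipients that precede the $M$th donor on each side of $w$. By Assumption \ref{a:data}(ii), each of its moments is bounded uniformly in $n$, $\gamma$ and $w$. Write $D_{i,\gamma}=T(\gamma)-T_{\{i\}}(\gamma)-\ell(W_i)$.

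\begin{lemma}\label{l:cov}
Under Assumptions \ref{a:data}--\ref{a:mean}, the following hold.
\begin{enumerate}
\item[(i)] $ET(\gamma)=n\mu(\gamma)+O(\log n)$ uniformly near $\gamma^*$, and $\var\{G_n(\gamma_n)\}\to\sigma^2$.
\item[(ii)] If $n|\gamma_n-\gamma_n'|_{\rm c}\to\infty$, then $E\{G_n(\gamma_n)G_n(\gamma_n')\}\to0$ and $E(D_{1,\gamma_n}D_{1,\gamma_n'})\to0$.
\item[(iii)] $E\{G_n(\gamma)-G_n(\gamma')\}^2\le C(n|\gamma-\gamma'|)^{1/2}$ and $E|T(\gamma)-T(\gamma')|\le Cn^2|\gamma-\gamma'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $\ell_\gamma$ like $\ell$, with $u(\gamma)$ and $g_\gamma$ in place of $u$ and $g$, and with the same function $r_1$. Then $E\ell_\gamma=\mu(\gamma)$. Since $g_\gamma=f_\gamma^{\delta y}/f_\gamma^\delta$, we have $\ell_{\gamma_n}\to\ell$ in $L^2(P)$. Writing $u_i=u_i(\gamma)$, Lemma \ref{l:basic}(iii) gives
\[
T(\gamma)=\sum_i\ell_\gamma(W_i)+\sum_i\delta_i\{K_i(\gamma)-r_1(u_i)\}\{y_i-g_\gamma(u_i)\}+O(R_n).
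\]
Given all the triples $(u_j,\delta_j,(1-\delta_j)\omega_j)$, the terms of the second sum are independent and centered. This proves the first claim. The variance of that sum, divided by $n$, is
\[
\int\big\{f_\gamma^{\delta y^2}-(f_\gamma^{\delta y})^2/f_\gamma^\delta\big\}(v)\;E\big[\{K_1(\gamma)-r_1(v)\}^2\mid u_1=v,\delta_1=1\big]\,dv .
\]
A donor serves the interval whose endpoints lie halfway to the $M$th donor on each side. In the Poisson limit, the length of this interval times the donor rate is half a gamma variable of shape $2M$. It has mean $M$ and variance $M/2$. Given the length, $MK_1$ is compound Poisson. Hence the limit of $K_1$ has mean $r_1$ and variance $r_2/M+r_1^2/(2M)$. The moments of $K_1$ are uniformly bounded, and the first factor of the integrand converges in $L^1$. The integral therefore tends to $\sigma^2$.

(ii) In the Poisson limit, adding a recipient at $v$ increases $T$ by $\omega g(v)$ on average. Adding a donor increases it by $\omega y+r_1(v)\{y-g(v)\}$ on average, because each outcome it displaces has mean $g(v)$. Thus $E\{D_{\gamma_n}(W,\X)\mid W\}\to0$ in $L^2$ when $W\sim P$ is independent of $\X$.

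Let $D^A_\gamma(w,\X)$ be computed only from the members of $\X$ whose scores are within $A/n$ of the score of $w$. It satisfies the same moment bounds. It equals $D_\gamma(w,\X)$ when this slab contains $M$ donors on each side of $w$. By the Poisson limit, $\limsup_nE(D_{\gamma_n}-D_{\gamma_n}^A)^2\to0$ as $A\to\infty$. Let $W,\tilde W\sim P$ be equal or independent, and independent of $(\X,\X')$. Applying decoupling to the truncated variables, conditionally on $(W,\tilde W)$, and then letting $A\to\infty$ gives
\[
E\{D_{\gamma_n}(W,\X)D_{\gamma_n'}(\tilde W,\X')\}\to0,
\]
uniformly in the set of shared members. This contains the second claim. By (\ref{e:cov}), the covariance of $G_n(\gamma_n)$ and $G_n(\gamma_n')$ is $(2n)^{-1}$ times a signed sum of $4n$ such expectations, which proves the first.

(iii) Call a recipient \emph{changed} if the ordered list of its $M+1$ nearest donors differs at $\gamma$ and $\gamma'$. If $j$ is changed, the distance at $\gamma$ from $j$ to some donor $i$ is within $C|\gamma-\gamma'|$ of one of the $M+1$ smallest distances from $j$ to the donors other than $i$. Condition on all units except $i$, use the density bound, and sum over $i$. This shows that $j$ is changed with probability at most $Cn|\gamma-\gamma'|$, and the second claim follows.

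If $D_{i,\gamma}\ne D_{i,\gamma'}$, then $i\in\{j\}\cup J_j(\gamma)\cup J_j(\gamma')$ for some changed $j$. By exchangeability, this has probability at most $Cn|\gamma-\gamma'|$. The Efron--Stein and Cauchy--Schwarz inequalities now give
\[
E\{G_n(\gamma)-G_n(\gamma')\}^2\le2E(D_{1,\gamma}-D_{1,\gamma'})^2\le C(n|\gamma-\gamma'|)^{1/2}.\qedhere
\]
\end{proof}

\section*{A3 Extremes near a fixed coefficient}

The next lemma combines the resampling method of Chatterjee (2008) with the smooth maximum used by Chernozhukov, Chetverikov and Kato (2013).

\begin{lemma}\label{l:gauss}
Let $F_1,\ldots,F_L$ be bounded centered functions of $n$ independent variables, with $L\le n^C$. Let $Z$ be a centered Gaussian vector with the same covariance. Put $U_{ab}=\frac12\sum_i\nabla_iF_a\tilde\nabla_iF_b$, and suppose that
\[
e_n=E\max_{a,b}|U_{ab}-EU_{ab}|+\sum_iE\max_a|\nabla_iF_a|^3=O(n^{-c}).
\]
Then, uniformly in the real numbers $t,s_1,\ldots,s_L$,
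\[
\pr\{\max_a(F_a+s_a)>t+1\}\le\pr\{\max_a(Z_a+s_a)>t\}+o(1),
\]
and the same holds with $F$ and $Z$ interchanged.
\end{lemma}

\begin{proof}
Let $\lambda=\log^2n$, and let $h$ be a smooth function that rises from 0 on $(-\infty,1/2]$ to 1 on $[1,\infty)$. Put
$\Phi(v)=h\{\lambda^{-1}\log\sum_ae^{\lambda(v_a+s_a)}-t\}$.
For large $n$, $\Phi$ lies between the indicators of $\max_a(v_a+s_a)>t+1$ and $\max_a(v_a+s_a)>t$. The absolute values of its second and third partial derivatives sum to at most $C\lambda^2$. Take $Z$ independent of $F$, and put $Y_r=r^{1/2}F+(1-r)^{1/2}Z$. Gaussian integration by parts gives
\[
2\frac{d}{dr}E\Phi(Y_r)=r^{-1/2}\sum_bE\{F_b\,\partial_b\Phi(Y_r)\}-\sum_{a,b}\cov(F_a,F_b)E\partial_{ab}\Phi(Y_r).
\]
Apply (\ref{e:cov}) to $\partial_b\Phi(Y_r)$ and $F_b$, conditionally on $Z$, and expand $\nabla_i\partial_b\Phi(Y_r)$ to first order. Since $\nabla_iF$ and $\tilde\nabla_iF$ have the same law, the first term equals $\sum_{a,b}E\{U_{ab}\partial_{ab}\Phi(Y_r)\}+O(\lambda^2e_n)$. As $EU_{ab}=\cov(F_a,F_b)$, we obtain $|E\Phi(F)-E\Phi(Z)|\le C\lambda^2e_n\to0$.
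\end{proof}

Call a finite set $\mathcal T\subset\mathbb{R}^d$ \emph{rich} if it has at least $k^{q-1}/\log^qk$ points and its points are at least $(\log k)/2$ apart in $|\cdot|_{\rm c}$.

\begin{lemma}\label{l:field}
Under Assumptions \ref{a:data}--\ref{a:mean}, let $\gamma_n\to\gamma^*$ be deterministic, and let $k\to\infty$ with $k\le n^{1/2}$. Fix $A\ge1$ and $0<\eps<1/2$. On the ball $|t|\le Ak$, define $H(t)=G_n(\gamma_n+t/n)/(2\log k)^{1/2}$. Let $\mathcal T$ be a deterministic rich subset of this ball. With probability tending to one,
\begin{gather}
\sup_t|H(t)|\le\sigma d^{1/2}+\eps,\qquad
\sup_{|t|\le1}|H(t)|\le\eps,\qquad
\sup_{|t-t'|\le2\eps}|H(t)-H(t')|\le C\eps^{1/4},\label{e:up}\\
\max_{t\in\mathcal T}\pm H(t)\ge\sigma(q-1)^{1/2}-\eps\quad\text{for both signs},\label{e:low}
\end{gather}
where $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
\emph{Reduction to a grid.} Cover a neighborhood of $\gamma^*$ by a grid of mesh $n^{-b}$, where $b=3d+4$. At a grid point, call a pair or triple of units critical if $|u_i-u_j|\le Cn^{-b}$ or $|u_i+u_j-2u_l|\le Cn^{-b}$. The probability that some grid point has $d+1$ disjoint critical sets is at most $Cn^{bd}(n^{3-b})^{d+1}=C/n$. Otherwise, at each grid point, at most $3d$ units meet all the critical sets. After these units are deleted, the matching is constant on the surrounding cell. By Lemmas \ref{l:basic}(ii) and \ref{l:cov}(iii), the oscillation of $G_n$ on a cell is $o_p(1)$, uniformly over cells. It therefore suffices to consider polynomially many points.

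\emph{Gaussian comparison.} We verify the condition of Lemma \ref{l:gauss} for variables of the forms $\pm G_n(\gamma)$ and $G_n(\gamma)-G_n(\gamma')$. By Lemma \ref{l:basic}(i) and (ii), the sum of third moments is $O(n^{-1/2}\log^3n)$. Each $U_{ab}$ is a signed sum of at most four variables
\[
U=\frac12\sum_i\nabla_iG_n(\gamma)\tilde\nabla_iG_n(\gamma').
\]
Resample one of the $2n$ independent arguments of $U$. Transform each of $u(\gamma)$ and $u(\gamma')$ to a uniform variable by its distribution function. Except with probability $Cn^2\exp(-c\log^2n)$, every subinterval of $[0,1]$ of length $n^{-1}\log^2n$, on either scale, contains at most $C\log^2n$ of the $2n+1$ points and at least $M+2$ donors of each of $\bW^{[0]},\ldots,\bW^{[n]}$.

On this event, each variable $D_\gamma(w,\cdot)$ or $D_{\gamma'}(w,\cdot)$ that occurs in $U$ is $O(\log^2n)$ and depends only on points within $n^{-1}\log^2n$ of $w$. Resampling thus changes $O(\log^2n)$ terms of $U$, each by $O(n^{-1}\log^4n)$. Always $|U|\le Cn^2$. Burkholder's inequality for the Doob martingale of $U$ gives $\|U-EU\|_s\le C_sn^{-1/2}\log^6n$ for every $s\ge2$. Taking $s$ large, we obtain $e_n=O(n^{-1/3})$.

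\emph{Gaussian bounds.} It remains to prove the assertions, with a smaller margin, for a Gaussian process $Z(t)$ with the covariance of $G_n(\gamma_n+t/n)$. By Lemma \ref{l:cov}, its variance tends to $\sigma^2$ uniformly, and $\|Z(t)-Z(t')\|_2\le C|t-t'|^{1/4}$. By Dudley's inequality, its expected oscillation on a ball of radius at most two is bounded. This gives the second bound in (\ref{e:up}).

There are $O(k^d)$ balls of radius $4\eps$ such that every pair of points within $3\eps$ lies in one of them. Increments in such a ball have variance at most $C\eps^{1/2}$. Gaussian concentration and a union bound give the third bound. The first follows from the third, applied with a smaller $\eps$, and a union bound over a net of $O(k^d)$ points.

Finally, Lemma \ref{l:cov}(ii) shows that covariances between distinct points of $\mathcal T$ tend to zero uniformly. Sudakov--Fernique comparison with independent variables gives $E\max_{\mathcal T}\pm Z\ge\{\sigma-o(1)\}(2\log|\mathcal T|)^{1/2}$. Gaussian concentration yields (\ref{e:low}).
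\end{proof}

\section*{A4 Passing to the estimated coefficient}

The following coupling spreads the fitted coefficient over a region of width of order $n^{-1/2}$ while hardly changing the matching noise. A dagger marks a statistic computed from $\bW^\dagger$, with the centering constants in (\ref{e:G}) unchanged.

\begin{lemma}\label{l:couple}
Under Assumptions \ref{a:data} and \ref{a:fit}, let $\eps>0$ and $k=o(n^{1/2})$. One can construct, jointly with $\bW$, a sample $\bW^\dagger$ and a random vector $\Gamma$ with the following properties.
\begin{enumerate}
\item[(i)] The laws of $\bW^\dagger$ and $\bW$ are within $\eps$ in total variation.
\item[(ii)] For large $n$, with probability at least $1-\eps$, we have $W_i^\dagger=W_i$ for all $i\le k$, $n|\hat\gamma^\dagger-\Gamma|\le\eps$, and $\sup_\gamma|G_n^\dagger(\gamma)-G_n(\gamma)|\le\eps$.
\item[(iii)] Let $\mathcal E_n(\gamma)$ be events determined by $\bW$. If $\pr\{\mathcal E_n(\gamma_n)\}\to1$ for every deterministic sequence $\gamma_n\to\gamma^*$, then $\pr\{\mathcal E_n(\Gamma)\}\to1$.
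\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, and put $\nu=\eta n^{-1/2}$. Draw $\zeta$ uniformly from the ball in $\mathbb{R}^d$ of radius $(2\sup|\phi|)^{-1}$. Given $\zeta$, draw $W_1^\circ,\ldots,W_n^\circ$ independently from the law $dQ_\zeta=(1+\zeta^\T\phi)\,dP$. Let $B$ contain each index independently with probability $\nu$. Take $\bW$, $B$ and $(\zeta,\bW^\circ)$ to be independent. Put $W_i^\dagger=W_i^\circ$ for $i\in B$, and $W_i^\dagger=W_i$ otherwise. Let $\Gamma$ be a nearest point of the lattice $(\eta/n)\mathbb{Z}^d$ to
\[
\hat\gamma+n^{-1}\sum_{i\in B}\{\phi(W_i^\circ)-\phi_i\}.
\]

(i) Given $\zeta$, the $W_i^\dagger$ are independent with density $1+\nu\zeta^\T\phi$ relative to $P$. The chi-squared divergence of their joint law from $P^n$ is at most $(1+\nu^2/4)^n-1\le e^{\eta^2/4}-1$. The total variation distance is thus at most $\eta$.

(ii) With probability tending to one, $B$ contains none of $1,\ldots,k$, and $n\nu/2\le|B|\le2n\nu$. Deleting $B$ from either sample leaves the same data. Applying Lemma \ref{l:basic}(iv) to both gives
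\[
n|\hat\gamma^\dagger-\Gamma|\le2\eta(\xi_n+\xi_n^\dagger)+d^{1/2}\eta .
\]
By (i), the tail probabilities of $\xi_n^\dagger$ exceed those of $\xi_n$ by at most $\eta$.

Given $\bW$, the sum $\sum_{i\in B}\{1+\kappa_i(\gamma)\}$ has independent terms bounded by $CR_n$, and its mean is at most $(M+1)n\nu$. Suppose that $R_n\le\log^2n$. Bernstein's inequality and a union bound over the $Cn^{3d}$ matchings show that the sum is at most $Cn\nu$ for all $\gamma$, with probability tending to one. Given $(\zeta,\bW^\dagger)$, the events $\{i\in B\}$ are again independent, with probabilities
\[
\frac{\nu\{1+\zeta^\T\phi(W_i^\dagger)\}}{1+\nu\zeta^\T\phi(W_i^\dagger)}\le3\nu .
\]
The same bound therefore holds for $\kappa_i^\dagger$, outside an event of probability $\eta+o(1)$. Since $T_B=T_B^\dagger$ and $\ell$ is bounded, Lemma \ref{l:basic}(ii) gives $\sup_\gamma|G_n^\dagger-G_n|\le C\eta$. Choosing $\eta$ small proves (i) and (ii).

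(iii) Condition on $(\bW,B)$, and put $m=|B|$ and $Y=\sum_{i\in B}\phi(W_i^\circ)$. Under $Q_\zeta$, the function $\phi$ has mean $\Lambda\zeta$ and covariance at least $\Lambda/2$. Split $Y$ into two sums of nearly equal length. If $|Y-s|\le1$, one of the two deviates from its conditional mean by at least $(|s-m\Lambda\zeta|-1)/2$. Apply Hoeffding's inequality to that sum and (\ref{e:esseen}) to the other. This gives
\[
\pr(|Y-s|\le1\mid\zeta)\le Cm^{-d/2}\exp\{-c(|s-m\Lambda\zeta|-1)_+^2/m\}.
\]
Integration over $\zeta$ gives $\pr(|Y-s|\le1)\le Cm^{-d}$ for every $s$. Hence, when $|B|\ge n\nu/2$, every lattice point $\gamma$ satisfies
\[
\pr(\Gamma=\gamma\mid\bW,B)\le C_\eta n^{-d/2}.
\]
At most $C_{\eta,A}n^{d/2}$ lattice points lie within $An^{-1/2}$ of $\gamma^*$. Summing over them,
\[
\pr\{\mathcal E_n(\Gamma)\text{ fails},\ |\Gamma-\gamma^*|\le An^{-1/2}\}
\le C_{\eta,A}\sup_{|\gamma-\gamma^*|\le An^{-1/2}}\pr\{\mathcal E_n(\gamma)\text{ fails}\}+o(1)\to0 .
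\]
Since $\Gamma-\gamma^*=O_p(n^{-1/2})$, letting $A\to\infty$ completes the proof.
\end{proof}

\section*{A5 Proof for Theorem \ref{t:main} and Corollary \ref{c:main}}

We have $kR_n=o_p(n^{1/2})$. Lemma \ref{l:basic}, Lemma \ref{l:cov}(i) and the differentiability of $\mu(\gamma)$ give, uniformly over $|S|\le k$,
\begin{equation}\label{e:red}
n^{1/2}(\hat\mu_S-\hat\mu)=G_n(\hat\gamma_S)-G_n(\hat\gamma)+o_p(1),\qquad
n(\hat\gamma_S-\hat\gamma)=t_S+o_p(1).
\end{equation}

We first show that deletions from $\{1,\ldots,k\}$ reach a rich set. The convex set
\[
\mathcal C=\Big\{-\sum_{i\le k}\lambda_i\phi_i:\lambda\in[0,1]^k\Big\}
\]
has support function $v\mapsto\sum_{i\le k}(-v^\T\phi_i)_+$. By the uniform law of large numbers, this exceeds $ck$ for all unit vectors $v$, with probability tending to one. Then $\mathcal C$ contains the ball of radius $ck$ around zero. For $t\in\mathcal C$, a vertex of the polytope $\{\lambda\in[0,1]^k:-\sum_i\lambda_i\phi_i=t\}$ has at most $d$ fractional coordinates. Rounding them shows that $t$ is within $d\sup|\phi|$ of some $t_S$ with $S\subset\{1,\ldots,k\}$. Apply this to a lattice of spacing $\log k$ in the first $q-1$ coordinates. We obtain a rich set $\mathcal T$ of such vectors $t_S$, determined by $W_1,\ldots,W_k$.

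Fix $0<\eps<1/2$, and let $A=1+\sup|\phi|$. Let $\mathcal E_n(\gamma)$ be the event that $\mathcal T$ exists and that (\ref{e:up}) and (\ref{e:low}) hold with center $\gamma$. Replacing $W_1,\ldots,W_k$ by independent copies makes $G_n$ independent of $\mathcal T$, and by Lemma \ref{l:basic}(ii) it changes $G_n$ uniformly by $o_p(1)$. Hence Lemma \ref{l:field} gives $\pr\{\mathcal E_n(\gamma_n)\}\to1$ for every $\gamma_n\to\gamma^*$.

Now use Lemma \ref{l:couple}. With probability at least $1-2\eps-o(1)$, the event $\mathcal E_n(\Gamma)$ occurs, the statements in part (ii) of that lemma hold, and (\ref{e:red}) holds for $\bW^\dagger$ with errors at most $\eps$. Let $H$ have center $\Gamma$, and put $s_S=n(\hat\gamma_S^\dagger-\Gamma)$. For all $|S|\le k$ we then have $|s_S-t_S^\dagger|\le2\eps$ and
\[
\left|\frac{n^{1/2}(\hat\mu_S^\dagger-\hat\mu^\dagger)}{(2\log k)^{1/2}}-H(s_S)+H(s_\emptyset)\right|\le\frac{3\eps}{(2\log k)^{1/2}}.
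\]
Here $|s_\emptyset|\le1$ and $|s_S|\le Ak$, and $t_S^\dagger=t_S$ when $S\subset\{1,\ldots,k\}$. For large $n$, (\ref{e:up}) and (\ref{e:low}) give
\[
\sigma(q-1)^{1/2}-C\eps^{1/4}\le\frac{\underline\Delta_n^{\pm\dagger}(k)}{(2\log k)^{1/2}}
\le\frac{\Delta_n^{\pm\dagger}(k)}{(2\log k)^{1/2}}\le\sigma d^{1/2}+3\eps .
\]
By Lemma \ref{l:couple}(i), the same inequalities hold for $\bW$ with probability at least $1-3\eps-o(1)$. As $\eps$ is arbitrary, Theorem \ref{t:main} follows.

The probability in Corollary \ref{c:main} is nondecreasing in $k$. If the corollary failed, there would be an $\eps>0$ and increasing integers $n_j\ge j^3$ such that this probability is at most $1-\eps$ for $(n,k)=(n_j,j)$. Taking $k=j$ for $n_j\le n<n_{j+1}$ contradicts Theorem \ref{t:main}.\qed

\section*{A6 Proof for Theorem \ref{t:alg}}

Replacing $k$ by $\lfloor k^{1/4}\rfloor$ only changes $c$, so assume that $k\le n^{1/4}$. Put $L=\lfloor k^{1/8}\rfloor$, $h=\lfloor k^{7/8}\rfloor$ and $m_j=n-jh$ for $0\le j\le L$. Let $\gamma_j$ be the coefficient fitted to the first $m_j$ units, rounded to a grid of mesh $n^{-2}$. By Lemma \ref{l:basic}(iv), for $j\ne l$ the first coordinate of $n(\gamma_j-\gamma_l)$ is, up to a uniform $o_p(1)$ error, a sum of at least $h$ independent copies of a nondegenerate variable. We have $L^2h^{-1/2}\log k\to0$. By (\ref{e:esseen}) in one dimension, with probability tending to one,
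\begin{equation}\label{e:sep}
|\gamma_j-\gamma^*|\le n^{-1/3},\qquad n|\gamma_j-\gamma_l|_{\rm c}\ge\log k\qquad(j\ne l).
\end{equation}

\emph{Donors that must be used.} In the full sample, let $I_i(\gamma)$ indicate that $i$ is a donor with a recipient within $a/(2n)$ and no other donor within $5a/n$, in terms of $u(\gamma)$. By the Poisson limit in Section A2, for $\gamma_n\to\gamma^*$ the conditional mean $E\{I_i(\gamma_n)\mid W_i\}$ converges in probability to
\[
\lambda_i=\delta_i\big[1-\exp\{-af_{\gamma^*}^{1-\delta}(u_i)\}\big]\exp\{-10af_{\gamma^*}^\delta(u_i)\},\qquad u_i=u_i(\gamma^*).
\]
This is almost surely positive for donors. The law of large numbers therefore gives a constant $c_1>0$ such that, with probability tending to one, every set $\mathcal U$ of at least $c_0n/2$ donors has $\sum_{i\in\mathcal U}\lambda_i\ge c_1n$.

Units with $I_i(\gamma)=1$ are more than $5a/n$ apart, so changing one observation changes a bounded number of the $I_i(\gamma)$. McDiarmid's inequality and a union bound give $n^{-1}\sum_iI_i(\gamma)\to E\lambda_1>0$ in probability, uniformly over grid points within $n^{-1/3}$ of $\gamma^*$. They also give
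\begin{equation}\label{e:orth}
n^{-1}\sum_i\{I_i(\gamma)-\lambda_i\}\{I_i(\gamma')-\lambda_i\}=o_p(1),
\end{equation}
uniformly over pairs of grid points satisfying (\ref{e:sep}), because decoupling shows that the expectation of the left side tends to zero uniformly.

\emph{Many different sets of donors occur.} Call $j$ regular if the conditions in Assumption \ref{a:alg} hold at sample size $m_j$. By Markov's inequality, with probability tending to one, $0$ is regular and so are at least half of the indices. For regular $j$, let $\mathcal U_j$ be the set of donors $i\le m_j$ with $w_{m_ji}=0$. Say that $l$ is near $j$ if $\sum_{i\in\mathcal U_j}I_i(\gamma_l)<c_1n/2$.

Suppose that $N\ge1$ indices are near $j$, and let $\bar I_i$ be the average of $I_i(\gamma_l)$ over them. By the Cauchy--Schwarz inequality and (\ref{e:orth}),
\[
\frac{c_1}2\le\frac1n\sum_{i\in\mathcal U_j}(\lambda_i-\bar I_i)\le\{N^{-1}+o_p(1)\}^{1/2}.
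\]
Thus $N\le5/c_1^2$ for every regular $j$, with probability tending to one. A directed graph of bounded out-degree has an independent set containing a fixed fraction of its vertices. Hence there is a set $\mathcal J$ of at least $cL$ regular indices, none of which is near another.

Let $j\ne l$ belong to $\mathcal J$. A donor with $I_i(\gamma_l)=1$ meets the condition of Assumption \ref{a:alg}(iii) at sample size $m_l$, unless it or its nearby recipient has been removed. Each removed unit accounts for at most one such donor. Therefore at least $c_1n/2-k$ donors have $w_{m_ji}=0$ and $|w_{m_li}|\ge c_0$.

\emph{Conclusion.} Condition on the $\sigma$-field $\mathcal G$ generated by all the $(x_i,\delta_i)$ and the auxiliary random numbers. The weights and $\mathcal J$ are then fixed, and the outcomes are independent. For $j\in\mathcal J\cup\{0\}$, put
\[
F_j=n^{1/2}\{\hat\tau_{m_j}-E(\hat\tau_{m_j}\mid\mathcal G)\}.
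\]
These variables have bounded variances, and $\var(F_j-F_l\mid\mathcal G)\ge c$ for distinct $j,l\in\mathcal J$. They are linear in the outcomes. By Assumption \ref{a:alg}(i), Lemma \ref{l:gauss} applies to the variables $\pm(F_j-F_0)$ with $e_n\le CL^2n^{-1/2}$.

For the corresponding Gaussian vector, Sudakov's minoration and Gaussian concentration give $\max_{j\in\mathcal J}\pm(Z_j-Z_0)\ge c(\log k)^{1/2}$ with probability tending to one. Translation cannot increase the centered Gaussian measure of a symmetric convex set (Anderson, 1955). Thus $\max_j|Z_j-Z_0+s_j|$ obeys the same lower bound for arbitrary shifts $s_j$. Taking $s_j=n^{1/2}E(\hat\tau_{m_j}-\hat\tau_n\mid\mathcal G)$ proves the first assertion.

If $\hat\tau_n=\tau+O_p(n^{-1/2})$, the variables $b_j=n^{1/2}(\hat\tau_{m_j}-\tau)-F_j$, now defined for all $j\le L$, are $\mathcal G$-measurable and asymptotically tight, uniformly in $j$. We may then add $|b_j|\le(\log k)^{1/4}$ to the definition of a regular index. The shifts $s_j=b_j-b_0$ become negligible, and the second assertion follows.\qed

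\section*{A7 Proof for Theorem \ref{t:jack}}

Suppose that $\hat V(\hat\mu)\to0$ in probability. By exchangeability, for every $a>0$,
\[
\pr(n^{1/2}|\hat\mu_{\{1\}}-\hat\mu|>a)
=E\Big\{\frac1n\sum_i1(n^{1/2}|\hat\mu_{\{i\}}-\hat\mu|>a)\Big\}
\le E\min\{1,2a^{-2}\hat V(\hat\mu)\}\to0 .
\]
Deleting a fixed set of units leaves an independent sample from $P$. Deleting its members one at a time therefore gives $n^{1/2}(\hat\mu_S-\hat\mu)=o_p(1)$ for every fixed finite $S$. Thus $\underline\Delta_n^+(k)=o_p(1)$ for every fixed $k$, which contradicts Corollary \ref{c:main}.

With probability tending to one, $m_j^{(i)}$ is an affine function of $u_j(\hat\gamma_{\{i\}})$ whose coefficients are bounded uniformly in $i$. By Lemma \ref{l:basic}(iii), the sum in (\ref{e:yk}), extended to include $j=i$, is $T(\hat\gamma_{\{i\}})+O(R_n)$. The added term is $O(R_n)$. Hence (\ref{e:yk}) differs from $\hat\mu_{\{i\}}$ by $O_p(n^{-1}\log n)$, uniformly in $i$. The square roots of the two variance estimators then differ by $O_p(n^{-1/2}\log n)$, which proves the second assertion.\qed

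\section*{A8 Proof for Theorem \ref{t:avg}}

Let $H_n(v)$ be a process whose second moments are bounded on compact sets, uniformly in $n$. Suppose that $E\{H_n(v)H_n(v')\}\to0$ for almost all $(v,v')$. For every compactly supported Lipschitz function $h$ and every $A$,
\begin{equation}\label{e:smooth}
E\sup_{|s|\le A}\Big|\int H_n(v)h(v-s)\,dv\Big|^2\to0 .
\end{equation}
For a single $s$, this is dominated convergence. The Lipschitz constant of the integral as a function of $s$ is bounded in $L^2$, so a finite net gives uniformity. By Lemma \ref{l:cov}, (\ref{e:smooth}) applies to $G_n(\gamma)$ and to $D_{i,\gamma}$, with $\gamma=\gamma^*+n^{-1/2}v$.

Put $\bar T(s)=\int T(\gamma^*+n^{-1/2}v)\chi(v-s)\,dv$, and define $\bar T_S$ likewise. By (\ref{e:G}), Lemma \ref{l:cov}(i) and Assumption \ref{a:mean}(ii), uniformly for bounded $v$,
\[
T(\gamma^*+n^{-1/2}v)=\sum_i\ell(W_i)+n^{1/2}\{\dot\mu^\T v+G_n(\gamma^*+n^{-1/2}v)+o(1)\}.
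\]
Apply (\ref{e:smooth}) with $h=\chi$ and with the partial derivatives of $\chi$. Uniformly for bounded $s$,
\begin{equation}\label{e:bar}
\bar T(s)=\sum_i\ell(W_i)+n^{1/2}\{\dot\mu^\T s+o_p(1)\},\qquad
\partial\bar T(s)/\partial s=n^{1/2}\{\dot\mu+o_p(1)\}.
\end{equation}

Let $\hat s=n^{1/2}(\hat\gamma-\gamma^*)$ and $\hat s_S=n^{1/2}(\hat\gamma_S-\gamma^*)$. Since $n\tilde\mu=\bar T(\hat s)$, (\ref{e:bar}) and Lemma \ref{l:basic}(iv) give (i). Uniformly over $|S|\le k$,
\[
(n-|S|)\tilde\mu_S=\bar T(\hat s_S)+O(kR_n)=n\tilde\mu+O_p(k\log n),
\]
which gives (ii). For (iii), write
\[
(n-1)(\tilde\mu-\tilde\mu_{\{i\}})=\{\bar T(\hat s)-\bar T(\hat s_{\{i\}})\}+(\bar T-\bar T_{\{i\}})(\hat s_{\{i\}})-\tilde\mu .
\]
By (\ref{e:bar}) and Lemma \ref{l:basic}(iv), the first term is $\dot\mu^\T\phi_i+o_p(1)$, uniformly in $i$. The second term is
\[
\ell(W_i)+\int D_{i,\gamma^*+n^{-1/2}v}\,\chi(v-\hat s_{\{i\}})\,dv .
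\]
Since $\max_i|\hat s_{\{i\}}|=O_p(1)$, (\ref{e:smooth}) and exchangeability show that the average over $i$ of the squared integral is $o_p(1)$. Finally, $\tilde\mu\to\mu^*$ in probability. Hence $n^{-1}\sum_i\{(n-1)(\tilde\mu-\tilde\mu_{\{i\}})-\psi(W_i)\}^2=o_p(1)$, and (iii) follows from the law of large numbers.\qed

\section*{References}
\begin{list}{}{\leftmargin 0.5cm \itemindent -0.5cm \itemsep 0pt}
\item Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica} 74, 235--267.
\item Abadie, A. and Imbens, G. W. (2008). On the failure of the bootstrap for matching estimators. \emph{Econometrica} 76, 1537--1557.
\item Abadie, A. and Imbens, G. W. (2016). Matching on the estimated propensity score. \emph{Econometrica} 84, 781--807.
\item Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
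\item Andreou, E. and Werker, B. J. M. (2012). An alternative asymptotic analysis of residual-based statistics. \emph{Rev. Econ. Statist.} 94, 88--99.
\item Azar, E., Feldman, M. J. and Nadler, B. (2025). Robustness of OLS to sample removals: theoretical analysis and implications. arXiv:2512.23069.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Broderick, T., Giordano, R. and Meager, R. (2020). An automatic finite-sample robustness metric: when can dropping a little data make a big difference? arXiv:2011.14999.
\item B\"uhlmann, P. and Yu, B. (2002). Analyzing bagging. \emph{Ann. Statist.} 30, 927--961.
\item Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36, 1584--1610.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.
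\item Esseen, C. G. (1968). On the concentration function of a sum of independent random variables. \emph{Z. Wahrsch. Verw. Gebiete} 9, 290--308.
\item Galvao, A. F., Hounyo, U. and Lu, L. (2026). Quantile treatment effects by propensity score matching. arXiv:2612.14032.
\item He, Y. and Han, F. (2024). On propensity score matching with a diverging number of matches. \emph{Biometrika} 111. arXiv:2310.14142.
\item Kim, J. K. and Fuller, W. (2004). Fractional hot deck imputation. \emph{Biometrika} 91, 559--578.
\item King, G. and Nielsen, R. (2019). Why propensity scores should not be used for matching. \emph{Political Analysis} 27, 435--454.
\item Liao, S. X. and Zigler, C. M. (2020). Uncertainty in the design stage of two-stage Bayesian propensity score analysis. \emph{Statist. Med.} 39. arXiv:1809.05038.
\item Little, R. J. A. (1988). Missing-data adjustments in large surveys. \emph{J. Bus. Econ. Statist.} 6, 287--296.
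\item Moitra, A. and Rohatgi, D. (2022). Provably auditing ordinary least squares in low dimensions. arXiv:2205.14284.
\item Morucci, M. and Rudin, C. (2020). Matching bounds: how choice of matching algorithm impacts treatment effects estimates and what to do about it. arXiv:2009.02776.
\item Rosenbaum, P. R. and Rubin, D. B. (1983). The central role of the propensity score in observational studies for causal effects. \emph{Biometrika} 70, 41--55.
\item Rubin, D. B. (1986). Statistical matching using file concatenation with adjusted weights and multiple imputations. \emph{J. Bus. Econ. Statist.} 4, 87--94.
\item Yang, S. and Kim, J. K. (2017). Predictive mean matching imputation in survey sampling. arXiv:1703.10256.
\end{list}

\end{document}
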